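\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{center}
{\LARGE\bf Degenerate twistor spaces\\[2mm] without the Fujiki formula}
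\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.07\linewidth}
\begin{minipage}[t]{0.8\linewidth}
{\bf Abstract}\\
Let $(M,\Omega)$ be a simple hyperk\"ahler manifold carrying a closed
semipositive $(1,1)$-form $\eta$. Verbitsky proved that the forms
$\Omega+t\eta$, $t\in\C$, define a holomorphic family of complex
structures on $M$. We deduce this from Stokes' formula and the equality
$h^{0,2}(M)=1$. These show that the null space of $\eta$ is everywhere
coisotropic, so that at each point $\Omega+t\eta$ is obtained from
$\Omega$ by a shear. The proof does not use the Fujiki formula, the
structure of the cohomology ring, the Calabi-Yau theorem or positive
$(p,p)$-forms, and it also applies to non-K\"ahler manifolds.
\end{minipage}}

{\scriptsize\tableofcontents}

\section{Introduction}

\subsection{Complex structures associated with a semipositive form}

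We give a short proof of the main theorem of M.~Verbitsky's paper
\cite{V3}, whose terminology we keep. Manifolds are connected and of
positive dimension, and forms are smooth.

\begin{definition}
The {\bf kernel} of a complex-valued form $\Theta$ on $M$ is
\[
\ker\Theta:=\{v\in TM\otimes_\R\C \ \ |\ \ \iota_v\Theta=0\}.
\]
A 2-form is {\bf non-degenerate} if its kernel contains no non-zero real
vector. A real $(1,1)$-form on a complex manifold is {\bf semipositive}
if it is positive semidefinite at every point and positive definite at none.
\end{definition}

\begin{theorem}\label{main}
Let $(M,I,\Omega)$ be a simple hyperk\"ahler manifold or, more generally,
a compact holomorphically symplectic manifold whose Dolbeault cohomology
satisfies
\begin{equation}\label{h02}
H^{0,2}_{\dbar}(M)=\C\cdot[\bar\Omega].
\end{equation}
Let $\dim_\C M=2n$, let $\eta$ be a closed semipositive $(1,1)$-form, and
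put $\Omega_t:=\Omega+t\eta$.
\begin{itemize}
\item[(i)] For each $t\in\C$, the form $\Omega_t$ is non-degenerate,
$\Omega_t^{n+1}=0$, and $\ker\Omega_t$ is the bundle of $(0,1)$-vectors of
an almost complex structure $I_t$.
\item[(ii)] The almost complex structure ${\cal I}$ on
$\Tw_\eta(M):=\C\times M$ given at $(t,m)$ by $I_\C\oplus I_t$ is
integrable. The projection to $\C$ is holomorphic, and its fibers
$(M,I_t,\Omega_t)$ are holomorphically symplectic.
\end{itemize}
\end{theorem}

Here $I_\C$ is the usual complex structure on $\C$. The manifold
$\Tw_\eta(M)$ is known as {\bf the degenerate twistor space}. Parts (i)
and (ii) contain Theorems 3.10 and 3.18 of \cite{V3}, where $M$ is simple
hyperk\"ahler and $\eta$ has real rank $2n$. We make no assumption on the
rank beyond semipositivity, and the rank may vary from point to point.

\subsection{Degenerate twistor spaces and cohomology}

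To our knowledge, the only earlier proof for an arbitrary closed
semipositive $\eta$ is the one in \cite{V3}. It starts from the relations
$[\Omega]^{n-p}[\eta]^{p+1}=0$, $0\leq p\leq n$. These come from the Fujiki
formula (\cite{F}) and the description of the algebra generated by $H^2(M)$
(\cite{V1}), which in turn rest on hyperk\"ahler metrics or on the local
Torelli theorem. Two lemmas on weakly and strongly positive forms then
convert each relation into an identity of forms. Non-degeneracy of
$\Omega_t$ is checked with a hyperk\"ahler metric. Integrability of
${\cal I}$ takes a further lemma on the Hodge type of $\eta$ and an
auxiliary 2-form on $\C^2\times M$.

Our proof has one global step, Lemma \ref{key}. Dividing
$\Omega^{n-1}\wedge\eta^2$ by $\Omega^n$ gives a $\dbar$-closed
$(0,2)$-form. Its $n$-th power is zero because $\eta$ is degenerate, so its
class is zero by \eqref{h02}. Its pairing with
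$\Omega^n\wedge\bar\Omega^{n-1}$ is the integral of a sum of squares, and
the vanishing of these squares says that the null space of $\eta$ is
coisotropic. All of (i) is then read off from one formula in a Darboux
basis. Part (ii) holds because $dt\wedge\Omega_t$ is closed.

The ideas in the global step have precedents. Matsushita proved that
fibrations on $M$ are Lagrangian by showing, with the Fujiki formula, that
a non-negative integrand has zero integral (\cite{Mat}; see also
\cite{HM}). Coisotropy of Lelong sets of currents in nef isotropic classes
is studied in \cite{V2} and \cite{HLL}. The device of contracting with the
dual symplectic form to land in the line $H^{0,2}(M)$, and then taking
powers, is borrowed from Rozansky-Witten theory, where it is applied to the
curvature (\cite{K}, \cite{HS}, \cite{BN}). Our contribution is to apply it
to $\eta$, where it replaces both the cohomological input and the
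positivity lemmas of \cite{V3}.

\subsection{The case of Lagrangian fibrations}

When $\eta$ is pulled back from the base of a Lagrangian fibration, simpler
proofs of (i) are known. Bogomolov, D\'eev and Verbitsky gave one by linear
algebra (\cite[Theorem 3.3]{BDV}), and Soldatenkov and Verbitsky gave one
by a computation in a Darboux basis (\cite[Section 2.2]{SV}). They allow
non-compact $M$ and any closed form of type $(2,0)+(1,1)$ on the base.
However, the Lagrangian fibration is part of their hypotheses, and
Theorem \ref{main} does not provide one. Our local step
\eqref{shear} is a variant of their computation.

For completeness we also recover the statement about fibrations in
\cite[Theorem 1.10]{V3}, singular fibers included.

\begin{corollary}\label{fib}
Let $M$ be as in Theorem \ref{main}, and $\phi:M\to X$ a holomorphic map to
a K\"ahler variety $(X,\omega_X)$ with $\dim X<\dim M$, for instance a
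Lagrangian fibration. Take $\eta=\phi^*\omega_X$. Then $\phi$ is holomorphic
for every $I_t$. For each $x\in X$, the fibers over $x$ in $(M,I_t)$ and in
$(M,I)$ are isomorphic, by an isomorphism which is the identity on points.
\end{corollary}

\begin{pf}
See Subsection \ref{sub-fib}.
\end{pf}

\section{Basic notions of holomorphic symplectic geometry}

\subsection{Holomorphically symplectic manifolds}

\begin{definition}
A complex manifold $(M,I)$ of dimension $2n$ is {\bf holomorphically
symplectic} if it is equipped with a closed $(2,0)$-form $\Omega$ such that
$\Omega^n$ has no zeros. It is {\bf simple hyperk\"ahler} if, in addition,
it is compact, K\"ahler and simply connected, and its holomorphic 2-forms
are the constant multiples of $\Omega$.
\end{definition}

By Hodge theory, every Dolbeault class of type $(0,2)$ on a compact
K\"ahler manifold contains the conjugate of a holomorphic 2-form. Simple
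hyperk\"ahler manifolds therefore satisfy \eqref{h02}. This is our only
use of the K\"ahler condition on $M$.

An almost complex structure is {\bf integrable} if
$[T^{0,1},T^{0,1}]\subset T^{0,1}$. By the Newlander-Nirenberg theorem
(\cite{NN}), this is equivalent to the existence of local holomorphic
coordinates.

\subsection{Linear algebra of the forms $\Omega$ and $\eta$}

Fix a point $m$ of a holomorphically symplectic manifold $(M,I,\Omega)$.

\begin{definition}
A {\bf Darboux basis} is a basis $\xi_1,\dots,\xi_n,\zeta_1,\dots,\zeta_n$
of $\Lambda^{1,0}_mM$ with $\Omega=\sum_j\xi_j\wedge\zeta_j$. The
{\bf dual symplectic form} $\sigma$ on $\Lambda^{1,0}_mM$ is defined by
\begin{equation}\label{sigma}
n\,\xi\wedge\xi'\wedge\Omega^{n-1}=\sigma(\xi,\xi')\,\Omega^n.
\end{equation}
\end{definition}

\begin{claim}\label{darboux}
Linearly independent covectors $\xi_1,\dots,\xi_r\in\Lambda^{1,0}_mM$ with
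all $\sigma(\xi_j,\xi_k)=0$ satisfy $r\leq n$, and can be completed to a
Darboux basis $\xi_1,\dots,\xi_n,\zeta_1,\dots,\zeta_n$.
\end{claim}

\begin{pf}
By \eqref{sigma}, a Darboux basis is a symplectic basis for $\sigma$. The
converse holds too, because $\sum_j\xi_j\wedge\zeta_j$ is the same for all
symplectic bases. The claim is thus the standard fact that a basis of an
isotropic subspace extends to a symplectic basis.
\end{pf}

Diagonalizing a semipositive form $\eta$ at $m$, we write it as
\begin{equation}\label{eta}
\eta=\ii\sum_{j=1}^r\xi_j\wedge\bar\xi_j,\qquad 0\leq r<2n,
\end{equation}
with $\xi_1,\dots,\xi_r\in\Lambda^{1,0}_mM$ linearly independent. This
expression is used at one point at a time, and no continuity of $r$ or of
the $\xi_j$ is needed.

\section{Construction of the degenerate twistor space}

Throughout this section, $M$, $\Omega$ and $\eta$ are as in
Theorem \ref{main}.

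\subsection{Semipositive forms and Stokes' formula}

\begin{lemma}\label{key}
At every point of $M$, the covectors in \eqref{eta} satisfy
$\sigma(\xi_j,\xi_k)=0$ for all $j,k$. In other words, the null space of
$\eta$ is coisotropic.
\end{lemma}

\begin{pf}
Multiplication by $\Omega^n$ is a bundle isomorphism
$\Lambda^{0,q}M\to\Lambda^{2n,q}M$ which commutes with $\dbar$. Hence the
equation
\[
\Omega^n\wedge\beta=n\,\Omega^{n-1}\wedge\eta^2
\]
defines a smooth, $\dbar$-closed $(0,2)$-form $\beta$. At a given point,
\eqref{eta} gives
$\eta^2=\sum_{j,k}\xi_j\wedge\xi_k\wedge\bar\xi_j\wedge\bar\xi_k$, so
by \eqref{sigma}
\[
\beta=\sum_{j,k=1}^r\sigma(\xi_j,\xi_k)\,\bar\xi_j\wedge\bar\xi_k.
\]
The inequality $r<2n$ and the conjugate of \eqref{sigma} give, respectively,
\begin{equation}\label{two}
\beta^n=0,\qquad
n\,\beta\wedge\bar\Omega^{n-1}=f\,\bar\Omega^n,\quad\text{where }
f:=\sum_{j,k=1}^r|\sigma(\xi_j,\xi_k)|^2.
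\end{equation}
The second equality shows that $f\geq0$ is a well-defined smooth function.

By \eqref{h02}, $[\beta]=c[\bar\Omega]$ for some $c\in\C$. For
$1\leq p\leq n$ we then have
$\beta^p\wedge\bar\Omega^{n-p}-c^p\,\bar\Omega^n=\dbar\theta_p$ for some
$(0,2n-1)$-form $\theta_p$. Since
$\Omega^n\wedge\dbar\theta_p=d(\Omega^n\wedge\theta_p)$, Stokes' formula gives
\begin{equation}\label{stokes}
\int_M\Omega^n\wedge\beta^p\wedge\bar\Omega^{n-p}
=c^p\int_M\Omega^n\wedge\bar\Omega^n.
\end{equation}
Here $\Omega^n\wedge\bar\Omega^n$ is a positive volume form. Taking $p=n$
and using \eqref{two}, we get $c=0$. Taking $p=1$, we then get
$\int_Mf\,\Omega^n\wedge\bar\Omega^n=0$. Therefore $f=0$ everywhere.
\end{pf}

\begin{remark}
On a simple hyperk\"ahler manifold, Beauville's formula (\cite{Bea}) shows
that $c$ is a positive multiple of the Bogomolov-Beauville-Fujiki square of
$[\eta]$. The case $p=n$ of \eqref{stokes} proves directly that this square
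vanishes. This is the step for which the Fujiki formula would
usually be quoted.
\end{remark}

\subsection{The form $\Omega+t\eta$ in a Darboux basis}

\begin{pf}[Proof of Theorem \ref{main} (i)]
Fix $m\in M$. By Lemma \ref{key} and Claim \ref{darboux}, the covectors in
\eqref{eta} extend to a Darboux basis. In this basis,
\begin{equation}\label{shear}
\Omega_t=\sum_{j=1}^n\xi_j\wedge\zeta_j^t,\qquad
\zeta_j^t:=
\begin{cases}
\zeta_j+\ii t\,\bar\xi_j, & j\leq r,\\
\zeta_j, & j>r.
\end{cases}
\end{equation}
A real vector annihilated by all $\xi_j$ and $\zeta_j^t$ is annihilated by
the $\bar\xi_j$, hence by the $\zeta_j$, so it is zero. Therefore
\[
(\xi_1,\dots,\xi_n,\zeta_1^t,\dots,\zeta_n^t):\ T_mM\longrightarrow\C^{2n}
\]
is an isomorphism of real vector spaces. By \eqref{shear}, it identifies
$\Omega_t$ with the standard complex symplectic form on $\C^{2n}$. That form
is non-degenerate, its $(n+1)$-st power is zero, and its kernel is the
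space of $(0,1)$-vectors. Finally, $\ker\Omega_t$ has constant rank, so it
depends smoothly on $(t,m)$, and so does $I_t$.
\end{pf}

\begin{remark}
Condition \eqref{h02} cannot be omitted. Take a product of two K3 surfaces
with $\Omega=\Omega'+\Omega''$, and let $\eta$ be the pullback of a K\"ahler
form on the first factor. Then $n=2$ and $\eta$ is semipositive of real rank
$2n$, but $\Omega_t^3=3t^2\eta^2\wedge\Omega''\neq0$ for $t\neq0$.
\end{remark}

\subsection{Integrability and the 3-form $dt\wedge\Omega_t$}

We use the classical fact that the kernel of a closed form is closed under
the Lie bracket. In \cite{V3} and \cite{BDV} it is applied to the 2-form
$\Omega_t$ on $M$; here it is applied to a 3-form on the total space.

\medskip

\begin{pf}[Proof of Theorem \ref{main} (ii)]
The form $\Theta:=dt\wedge(\Omega+t\eta)$ on $\C\times M$ is closed, since
$d\Theta=-dt\wedge dt\wedge\eta=0$. For
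$v=a\,\partial_t+b\,\partial_{\bar t}+u$ with $u\in TM\otimes_\R\C$, we have
\[
\iota_v\Theta=a\,\Omega_t-dt\wedge\iota_u\Omega_t.
\]
This vanishes exactly when $a=0$ and $u\in\ker\Omega_t$. Thus $\ker\Theta$ is
the bundle of $(0,1)$-vectors of ${\cal I}$. If $v,w$ are sections of this
bundle, then $\Lie_v\Theta=d\iota_v\Theta+\iota_vd\Theta=0$, and
\[
\iota_{[v,w]}\Theta=\Lie_v\iota_w\Theta-\iota_w\Lie_v\Theta=0.
\]
Hence ${\cal I}$ is integrable. As $dt$ has type $(1,0)$, the projection to
$\C$ is a holomorphic submersion, with fibers $(M,I_t)$. On such a fiber
$\Omega_t$ is a closed non-degenerate $(2,0)$-form by (i).
\end{pf}

This completes the proof of Theorem \ref{main}.

\subsection{Fibrations and Moser isotopy}\label{sub-fib}

The isotopy used below is due to Soldatenkov and Verbitsky
(\cite[Section 2.3]{SV}); a version of it was found independently by
Abasheva and Rogov (\cite{AR}).

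\medskip

\begin{pf}[Proof of Corollary \ref{fib}]
By the definition of a K\"ahler form on a variety, a neighbourhood $U$ of
$x$ embeds in a ball in $\C^N$ so that $\omega_X$ is the restriction of
$\ii\partial\dbar h$, with $h$ smooth and strictly plurisubharmonic.
Subtracting a real linear function, we may assume that $dh$ vanishes at $x$.
On $\phi^{-1}(U)$, write $\phi=(\phi_1,\dots,\phi_N)$.

The null space of $\eta$ is $\ker d\phi$, which is non-zero because
$\dim X<\dim M$. So $\eta$ is semipositive, and Theorem \ref{main} applies.
Moreover, at each point the $d\phi_a$ and the covectors $\xi_1,\dots,\xi_r$
of \eqref{eta} have the same common kernel, hence the same span. By
\eqref{shear} the $\xi_j$ have type $(1,0)$ for $I_t$, so $\phi$ is
holomorphic for $I_t$.

The $(1,0)$-form $\alpha:=-\ii\phi^*\partial h$ satisfies $d\alpha=\eta$.
Define a real vector field $v$ on $\phi^{-1}(U)$ by $\iota_v\Omega=t\alpha$.
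In the Darboux basis used in \eqref{shear},
\[
\iota_v\Omega=\sum_{j=1}^n\bigl(\xi_j(v)\,\zeta_j-\zeta_j(v)\,\xi_j\bigr),
\]
while $\alpha$ is a combination of the $\xi_j$. Hence all $\xi_j(v)$ vanish,
and $d\phi(v)=0$. The fibers of $\phi$ are compact, so the flow $F_s$ of $v$
exists for all $s\in\R$. It satisfies $\phi\circ F_s=\phi$, and therefore
\[
\frac{d}{ds}F_s^*\Omega=F_s^*(d\iota_v\Omega)=tF_s^*\eta=t\eta.
\]
Thus $F_1^*\Omega=\Omega_t$. It follows that $F_1$ maps $\ker\Omega_t$ to
$\ker\Omega$, and is a biholomorphism
$(\phi^{-1}(U),I_t)\to(\phi^{-1}(U),I)$ over $U$. It fixes each point of
$\phi^{-1}(x)$, because $\alpha$ vanishes there.
\end{pf}

\end{document}
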